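\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}{Problem}

\def\R{\mathbb{R}}
\def\Fbb{\mathbb{F}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}

\title{Counting cubic graphs in graphs with few $4$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Conlon, Fox, Sudakov and Zhao call a graph countable if it satisfies a sparse
counting lemma in $C_4$-free graphs, and they asked whether any cubic graph is
countable. We prove that every cubic graph of sufficiently large girth is
countable. The counting lemma holds at every edge density, provided that the
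normalized density of $4$-cycles is bounded. We also prove the sparsity
condition that they expected to be necessary, and show that the Petersen graph
is not countable. It follows that for almost all $d$-regular graphs,
countability is equivalent to having $d\le3$ and girth at least $5$. The proof
builds on the homomorphism measures in Markov spaces introduced by
Kunszenti-Kov\'acs, Lov\'asz and Szegedy.
\end{abstract}

\section{Introduction}

Two dense graphs that are close in the cut norm contain about the same number
of copies of every small graph. This counting lemma is what makes regularity
partitions useful. For sparse graphs the partitions can still be constructed,
but the counting lemma fails, and one has to ask which extra assumptions
restore it.

Early results of this kind are due to Chung and Graham \cite{CG}, to
Kohayakawa, R\"odl and Sissokho \cite{KRS}, and to Bollob\'as and Riordan
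\cite{BR}. Conlon, Fox and Zhao \cite{CFZ1,CFZ2} proved general counting lemmas
for subgraphs of sufficiently pseudorandom graphs; see \cite{Con} for a survey.
In these results the hypothesis becomes stronger with the degrees of the graph
to be counted. An example of Sah, Sawhney, Tidor and Zhao \cite{SSTZ} shows
that the correct number of $4$-cycles does not even force the correct number of
triangles.

Conlon, Fox, Sudakov and Zhao \cite{CFSZ1} found that $5$-cycles can be counted
in every graph with few $4$-cycles, with no pseudorandom host. (For related
work see \cite{Pas,Zha}.) In \cite{CFSZ2} they asked which other graphs can be
counted in $C_4$-free graphs, and constructed a family of such graphs by
joining smaller ones along long connections. {\it Here we answer their question
for all regular graphs of large girth, and for almost all regular graphs of any
given degree.}

\medskip

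To state the question, let $(J,\pi)$ be a finite probability space. A {\it
kernel} is a function $W:J^2\to\R$, and its {\it cut norm} is
$\|W\|_\square=\max_{A,B\subseteq J}|\int_{A\times B}W\,d\pi^2|$. For a graph
$F=(V,E)$, a symmetric kernel $W$ and a family $A=(A_v:v\in V)$ of subsets of
$J$, put
\[
t_A(F,W)=\int_{\prod_v A_v}\ \prod_{uv\in E}W(x_u,x_v)\,d\pi^V(x).
\]
We omit $A$ if every $A_v$ is $J$. A $C_4$-free graph $G$ on $n$ nodes has
$O(n^{3/2})$ edges, so we represent it by the kernel $W_G$ equal to $\sqrt n$
times its adjacency matrix, with the uniform measure on $J=V(G)$.

Following \cite{CFSZ2}, the graph $F$ is {\it countable} if for every $\eps>0$
there is a $\delta>0$ such that, whenever $G$ is $C_4$-free, $H:J^2\to[0,1]$ is
symmetric and $\|W_G-H\|_\square\le\delta$, we have
\[
t_A(F,W_G)\ge t_A(F,H)-\eps\qquad\text{for all }A.
\]
Countable graphs have girth at least $5$. The following three questions were
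raised in \cite{CFSZ2} as steps towards a classification.

\medskip

(i) {\it Is there a countable $3$-regular graph?}

\medskip

In a $C_4$-free graph with $cn^{3/2}$ edges, a positive fraction of the pairs
of nodes have a common neighbor, but only a fraction of order $n^{-1/2}$ of the
triples do, if the degrees are comparable. If we embed a cubic graph node by
node, then the last node has to be a common neighbor of three nodes already
placed.

\medskip

(ii) {\it If $F$ is countable, does every subgraph of $F$ with $k\ge3$ nodes
have at most $2k-4$ edges?}

\medskip

A heuristic argument for this is given in \cite{CFSZ2}.

\medskip

(iii) {\it Are the Petersen graph and the dodecahedron countable?}

\medskip

We answer (i) and (ii) affirmatively, and (iii) negatively for the Petersen
graph. The dodecahedron remains open, as does the classification of all
countable graphs.

A graph is {\it subcubic} if its degrees are at most $3$. We call it {\it
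$g$-sparse} if it has girth at least $5$ and each of its connected subgraphs
with at most $g$ nodes contains at most one cycle. Our main result is proved in
Section \ref{SEC:COUNT}.

\begin{theorem}\label{THM:MAIN}
There is an absolute constant $g\ge5$ with the following property. For every
$g$-sparse subcubic graph $F$, every $C\ge1$ and every $\eps>0$ there is a
$\delta>0$ such that if $W$ and $H$ are symmetric kernels with
\[
W\ge0,\qquad t(C_4,W)\le C,\qquad 0\le H\le C,\qquad \|W-H\|_\square\le\delta,
\]
then $t_A(F,W)\ge t_A(F,H)-\eps$ for all $A$. In particular, $F$ is countable.
\end{theorem}

From now on $g$ denotes this constant. The next two theorems, proved in Section
\ref{SEC:OBSTR}, show that neither the degree condition nor the sparseness
condition can be dropped.

\begin{theorem}\label{THM:NEC}
If $F$ is countable, then every subgraph of $F$ with $k\ge3$ nodes has at most
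$2k-4$ edges.
\end{theorem}

\begin{theorem}\label{THM:PET}
The Petersen graph and the Heawood graph are not countable.
\end{theorem}

These two cubic graphs have girth $5$ and $6$, and they satisfy the condition
in Theorem \ref{THM:NEC}. Among regular graphs such examples are rare.

\begin{corollary}\label{COR:REG}
Let $d$ be fixed. A $d$-regular graph of girth larger than $g$ is countable if
and only if $d\le3$. Apart from a fraction of the labeled $d$-regular graphs on
$k$ nodes that tends to $0$ as $k\to\infty$, such a graph is countable if and
only if $d\le3$ and its girth is at least $5$. The fraction of cubic graphs
that are countable tends to $e^{-10/3}$.
\end{corollary}

Theorem \ref{THM:MAIN} does not restrict the edge density, and so it also
applies to pseudorandom graphs. Recall that an $(n,d,\lambda)$-graph is a
$d$-regular graph on $n$ nodes whose eigenvalues other than the first have
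absolute value at most $\lambda$.

\begin{corollary}\label{COR:APPL}
Let $F$ be a $g$-sparse subcubic graph.

{\rm(a)} In a sequence of $(n,pn,\lambda)$-graphs with $0<p\to0$ and
$\lambda=O(p^{3/2}n)$, all but finitely many graphs contain $F$.

{\rm(b)} If $F$ is bipartite, then it is a subgraph of the incidence graph of
every finite projective plane of sufficiently large order.
\end{corollary}

The earlier conditions known to us for cubic graphs have exponent at least $2$
in place of $3/2$; see \cite{CFZ1}, and see \cite{LMM} for the Petersen graph.

\medskip

Our starting point is the work of Kunszenti-Kov\'acs, Lov\'asz and Szegedy
\cite{KLSz}. They replace the density of $F$ in a possibly singular edge
measure by a measure on maps of $F$, built by attaching nodes one at a time. A
node with $j$ earlier neighbors can be attached if the edge measure is {\it
$j$-loose}, meaning that $j$ random neighbors of a random point have an
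absolutely continuous joint distribution. The resulting measures are {\it
decreasing} (a marginal is absolutely continuous with respect to the measure of
the corresponding subgraph) and {\it Markovian} (the two sides of a cutset are
conditionally independent). They also show that densities of cycles are
controlled by Schatten norms of the adjacency operator. A bound on $t(C_4,W)$
is a uniform version of their $(2,2)$-looseness. It gives no $3$-looseness,
which their construction requires for a cubic graph. We get around this in two
steps.

\medskip

(a) Suppose that, once the images of some nodes are fixed, the rest of $F$
consists of two connected sides joined by five well separated edges. The
measure of one side may be singular on its five endnodes. But any of these can
be attached last, and so by the decreasing property the marginal on any four of
them is bounded. This turns out to be enough for a H\"older inequality across
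the cut. Four of the edges are estimated by their fourth Schatten norms, and
the fifth by its operator norm. Hence the fifth edge can be replaced by its
dense model (Section \ref{SEC:CUTS}).

\medskip

(b) A subcubic graph of large girth has such a cut, unless it has many nodes of
degree at most $2$, in which case a simpler cut will do (Section
\ref{SEC:GATES}). So the edges can be replaced one after the other.

\section{Preliminaries}

\subsection{Notation}

Graphs are finite and simple. A node is {\it light} if its degree is at most
$2$. A {\it cherry} is a path with two edges. When we integrate over maps
$x\in J^V$, the symbol $dx_Z$ stands for integration with respect to $\pi$ in
the variables $x_v$, $v\in Z$. An integral without such a symbol is taken in
all variables. An {\it $N$-stepfunction} on $J^V$ is a function that, for some
partition of $J$ into at most $N$ classes, is constant on every product of
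classes.

\subsection{Kernels as operators}

A kernel $U$ acts on $L^2(J,\pi)$. We write $\|U\|$ for its operator norm, and
$\|U\|_p^\bullet$ for its Schatten norm, the $\ell^p$-norm of its singular
values. Then $\|U\|\le\|U\|_4^\bullet\le\|U\|_2^\bullet=\|U\|_{L^2}$, and
$t(C_4,U)=(\|U\|_4^\bullet)^4$ if $U$ is symmetric. We use H\"older's
inequality for Schatten norms of operator products. We also use Schur's test:
if all row and column integrals of $|U|$ are at most $a$, then $\|U\|\le a$.
This holds for operators between two different $L^2$ spaces as well. Finally,
\begin{equation}\label{EQ:CUT}
|\langle h,Uh'\rangle|\le4\|h\|_\infty\|h'\|_\infty\|U\|_\square .
\end{equation}

It follows from \eqref{EQ:CUT} that
$\|U\|^4\le(\|U\|_4^\bullet)^4\le4\|U\|_\infty^3\|U\|_\square$. So the weak
regularity lemma of Frieze and Kannan \cite{FK} can be stated as follows.

\begin{prop}\label{PROP:FK}
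For all $C,\tau>0$ there is an $N$ such that for every kernel $0\le H\le C$
there is an $N$-stepfunction $0\le D\le C$ on $J^2$ with $\|H-D\|\le\tau$.
\end{prop}

In Section \ref{SEC:OBSTR} we need its sparse version, which is the graph case
of the sparse weak regularity lemma in \cite{CFZ2}.

\begin{prop}\label{PROP:MODEL}
For every $\delta>0$ there is a $\delta'>0$ with the following property. Let
$I$ and $I'$ be finite sets with the uniform measure, and let
$U:I\times I'\to[0,\infty)$ satisfy $\int_{A\times B}(U-1)\le\delta'$ for all
$A\subseteq I$ and $B\subseteq I'$. Then there is a function
$\widetilde U:I\times I'\to[0,1]$ with $\|U-\widetilde U\|_\square\le\delta$.
\end{prop}

\subsection{Looseness and truncation}\label{SSEC:LOOSE}

Let $F=(V,E)$ be subcubic. We allow a different kernel $W_{uv}$ on each edge,
and regard it as a function of $x_u$ and $x_v$. For a subgraph $F'$, let
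$W^{F'}=\prod_{e\in E(F')}W_e$.

\begin{definition}
Let $C\ge1$. The family $(W_e:e\in E)$ is {\it $C$-loose} if every $W_e$ is
nonnegative, has all row and column integrals at most $C$, and satisfies
$\|W_e\|_4^\bullet\le C$.
\end{definition}

Fix such a family. For a cherry $Q=avb$, let $\eta^Q$ be the measure on
$J^{\{a,v,b\}}$ with density $W_{av}W_{vb}$, and let
$s_Q(x_a,x_b)=\int W_{av}W_{vb}\,dx_v$ be the codegree function. Since $s_Q$ is
the kernel of a product of two of our operators,
\begin{equation}\label{EQ:TAIL}
\|s_Q\|_{L^2}\le C^2,\qquad\text{and hence}\qquad
\eta^Q\{s_Q>L\}=\int_{\{s_Q>L\}}s_Q\le\frac{C^4}{L}.
\end{equation}
As in \cite{CFSZ1}, we cut off large codegrees. For $L\ge C$, define
\[
W_L^{F'}=W^{F'}\prod_{Q\subseteq F'}\one(s_Q\le L),
\]
where $Q$ ranges over the cherries of $F'$. These functions have the decreasing
property of \cite{KLSz} in the following form.

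\begin{lemma}\label{LEM:DECR}
Let $F'$ be a subgraph of $F$ and let $Z\subseteq V(F')$. If every component of
$F'[Z]$ contains a node that is light in $F'$, then
\[
\int W_L^{F'}\,dx_Z\le L^{|Z|}\,W_L^{F'-Z}.
\]
\end{lemma}

\begin{proof}
Let $v\in Z$ be light in $F'$. If it has two neighbors $a$ and $b$, then
\[
\int W_L^{F'}\,dx_v\le W_L^{F'-v}\,s_{avb}\,\one(s_{avb}\le L)\le L\,W_L^{F'-v}.
\]
If it has fewer neighbors, the same bound holds since $L\ge C\ge1$. The
neighbors of $v$ are light in $F'-v$, so the hypothesis holds for $F'-v$ and
$Z\setminus\{v\}$, and we can use induction.
\end{proof}

If $F$ is connected and $Z$ is a proper subset of $V$, then every component of
$F[Z]$ has a node with a neighbor outside $Z$. In this case the lemma gives
\begin{equation}\label{EQ:PROPER}
\int W_L^{F[Z]}\le L^{|Z|}.
\end{equation}

\section{Graphs that are not countable}\label{SEC:OBSTR}

\subsection{Shifted orthogonality graphs}

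Let $q$ be an odd prime and $J=\Fbb_q^2$. For $c\in\Fbb_q$, let $R_c$ be the
$0$-$1$ matrix whose entry at $(x,y),(x',y')$ is $1$ if
\[
y+y'=xx'+c.
\]
For $c=0$ this is a standard affine piece of the Erd\H os--R\'enyi polarity
graph. The matrix $R_c$ is symmetric with row sums $q$. Two distinct points
have one common neighbor if their first coordinates differ, and none otherwise.
So $R_c^2$ is $qI$ plus the all-one matrix, minus a positive semidefinite block
matrix. Hence the other eigenvalues of $R_c$ are at most $\sqrt q$ in absolute
value, and as kernels,
\begin{equation}\label{EQ:RC}
\|qR_c-1\|_\square\le\|qR_c-1\|\le q^{-1/2}.
\end{equation}

Let $F=(V,E)$ have $k$ nodes. Split $\Fbb_q$ into $k$ nearly equal sets $I_v$,
and let $A_v=I_v\times\Fbb_q$. The graph defined by $R_0$, with its at most $q$
loops removed, is $C_4$-free. As the sets $A_v$ are disjoint, \eqref{EQ:RC}
recovers the observation of \cite{CFSZ2} that a graph containing $C_4$ is not
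countable.

Suppose now that $F$ is $C_4$-free. Given $c=(c_e:e\in E)$, define a graph
$G_c$ on $J$ by using $R_{c_{uv}}$ between $A_u$ and $A_v$ for every $uv\in E$,
with no other edges. Let $H$ be $1$ on these pairs of sets and $0$ elsewhere.

\begin{lemma}\label{LEM:GC}
The graph $G_c$ is $C_4$-free, and $\|W_{G_c}-H\|_\square\le k^2q^{-1/2}$.
Furthermore, $t_A(F,H)\to k^{-k}$ as $q\to\infty$.
\end{lemma}

\begin{proof}
A $4$-cycle in $G_c$ projects to a closed walk in $F$, so two of its opposite
nodes $(x,y)$ and $(x',y')$ lie in the same $A_v$. A common neighbor $(a,b)$ of
them satisfies $y-y'=a(x-x')$. This determines $a$, hence the set $A_u$
containing the neighbor, and hence $b$. So there is no $4$-cycle. The second
assertion follows from \eqref{EQ:RC}, and the third is clear.
\end{proof}

By a {\it placed copy} of a subgraph of $F$ we mean a homomorphism that maps
each of its nodes $v$ into $A_v$.

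\subsection{The Petersen and Heawood graphs}

\begin{proof}[Proof of Theorem \ref{THM:PET}]
By Lemma \ref{LEM:GC}, it suffices to find for every odd prime $q$ a vector $c$
such that $G_c$ has no placed copy of $F$. Identify $(x,y)$ with the vector
$(1,x,y)$. Distinct points give nonparallel vectors, and $R_0$ is orthogonality
with respect to the nondegenerate symmetric form $xx'-wy'-w'y$ on vectors
$(w,x,y)$. Over the algebraic closure of $\Fbb_q$ we can choose coordinates in
which this is the usual dot product, and use the cross product.

The Petersen graph consists of a hexagon $a_1b_3a_2b_1a_3b_2$, nodes $d_i$
joined to $a_i$ and $b_i$ for $i=1,2,3$, and a node $h$ joined to
$d_1,d_2,d_3$. Put $c_e=1$ for $e=hd_3$, and $c_e=0$ for the other edges. In a
placed copy, denote each vector by the name of its node. The ten vectors are
pairwise nonparallel. So $b_1$ is a nonzero multiple of $a_2\times a_3$, and
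$d_1$ is a nonzero multiple of $a_1\times(a_2\times a_3)$, and similarly for
the cyclic shifts of the indices. By the Jacobi identity, $d_3$ is a linear
combination of $d_1$ and $d_2$. Hence $h$ is orthogonal to $d_3$, contrary to
$c_{hd_3}=1$.

The Heawood graph is the incidence graph of the Fano plane. Take $c=0$, and
read the vectors in one color class as points and those in the other as lines.
A placed copy then gives a Fano subplane of the projective plane over $\Fbb_q$.
There is none, because in odd characteristic the diagonal points of a
quadrangle are not collinear.
\end{proof}

The geometric fact behind the first argument is classical. It is the
concurrence of the altitudes of a triangle, and its derivation from the Jacobi
identity can be found in \cite{Arn}.

\subsection{Subgraphs with many edges}

We carry out the deletion argument suggested in \cite{CFSZ2}. Choosing the
shifts at random provides the upper bound on the number of copies that it
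needs.

\begin{proof}[Proof of Theorem \ref{THM:NEC}]
Suppose that $F$ has $k$ nodes and a subgraph $F'$ with $k'\ge3$ nodes and
$m\ge2k'-3$ edges. We show that $F$ is not countable. We may assume that it is
$C_4$-free. For a uniformly random $c$, a given map that sends each node $v$ of
$F'$ into $A_v$ is a homomorphism with probability $q^{-m}$. So we can fix $c$
such that $G_c$ has at most $q^{2k'-m}\le q^3$ placed copies of $F'$.

Keep each edge of $G_c$ independently with probability $\rho=1/(2k)$, to get a
graph $G_1$. By Hoeffding's inequality, the number of edges between two given
sets deviates from its mean by more than $q^{11/4}$ with probability
$\exp(-\Omega(q^{5/2}))$, and there are only $4^{q^2}$ pairs of sets. Since
$m\ge3$, the expected number of surviving copies is at most $\rho^3q^3$. So as
$q\to\infty$ we can choose $G_1$ with $\|W_{G_1}-\rho H\|_\square=o(1)$ and
with at most $2\rho^3q^3$ placed copies of $F'$.

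Fix an edge $ab$ of $F'$, and obtain $G_2$ by deleting its image from every
such copy. There were $(1+o(1))\rho q^3/k^2$ edges between $A_a$ and $A_b$, and
we delete at most $\rho q^3/(2k^2)$ of them. Proposition \ref{PROP:MODEL},
applied to $W_{G_2}/\rho$ on $A_a\times A_b$, gives a function $\widetilde U$
with values in $[0,1]$ and mean at least $1/2-o(1)$, at cut distance $o(1)$
from it. Let $H'$ be the symmetric kernel obtained from $\rho H$ by using
$\rho\widetilde U$ on this pair of sets. Then $\|W_{G_2}-H'\|_\square=o(1)$ and
\[
t_A(F,H')\ge\Big(\frac12-o(1)\Big)\rho^{|E|}k^{-k},\qquad t_A(F,W_{G_2})=0.\qedhere
\]
\end{proof}

\section{Integration across a cut}\label{SEC:CUTS}

\subsection{A H\"older inequality}

In the next lemma, the functions $\Phi$ and $\Psi$ may be concentrated on very
small sets. Only their marginals are assumed to be bounded.

\begin{lemma}\label{LEM:HOLDER}
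Let $m\ge4$ and $\Phi,\Psi:J^m\to\R$. Suppose that for $i=1,\dots,4$ we have
\[
\int|\Phi|\,dz_i\le a\qquad\text{and}\qquad
\int|\Phi|\,dz_{\{1,\dots,m\}\setminus\{i\}}\le a
\]
everywhere, and that $\Psi$ satisfies the same with $b$ in place of $a$. Then
for all kernels $U_1,\dots,U_m$,
\[
\Big|\int\Phi(z)\Psi(z')\prod_{i=1}^mU_i(z_i,z_i')\Big|
\le ab\prod_{i\le4}\|U_i\|_4^\bullet\prod_{i>4}\|U_i\|.
\]
\end{lemma}

\begin{proof}
Take singular value decompositions
$U_i=\sum_j\lambda_{ij}\,\phi_{ij}\otimes\psi_{ij}$, where $(\phi_{ij})_j$ and
$(\psi_{ij})_j$ are orthonormal bases. For $\mathbf j=(j_1,\dots,j_m)$ let
\[
\widehat\Phi(\mathbf j)=\langle\Phi,\phi_{1j_1}\otimes\dots\otimes\phi_{mj_m}\rangle,\qquad
\widehat\Psi(\mathbf j)=\langle\Psi,\psi_{1j_1}\otimes\dots\otimes\psi_{mj_m}\rangle,
\]
and let $\mu(\mathbf j)=|\widehat\Phi(\mathbf j)\widehat\Psi(\mathbf j)|$. For
$i\le4$, Schur's test shows that the operator
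$h\mapsto\int\Phi(z)h(z_i)\,dz_i$ from $L^2(J)$ to $L^2(J^{m-1})$ has norm at
most $a$. Applying it to $\phi_{ij}$, we get
$\sum_{\mathbf j:\,j_i=j}\widehat\Phi(\mathbf j)^2\le a^2$. The analogous bound
holds for $\Psi$, and so by the Cauchy--Schwarz inequality,
\[
\sum_{\mathbf j:\,j_i=j}\mu(\mathbf j)\le ab\qquad\text{for all $j$ and all $i\le4$}.
\]
The integral in the lemma equals
$\sum_{\mathbf j}\widehat\Phi(\mathbf j)\widehat\Psi(\mathbf j)\prod_i\lambda_{ij_i}$.
For $i>4$ we use $\lambda_{ij_i}\le\|U_i\|$. For the other factors, H\"older's
inequality gives
\[
\sum_{\mathbf j}\mu(\mathbf j)\prod_{i\le4}\lambda_{ij_i}
\le\prod_{i\le4}\Big(\sum_{\mathbf j}\mu(\mathbf j)\lambda_{ij_i}^4\Big)^{1/4}
\le ab\prod_{i\le4}\Big(\sum_j\lambda_{ij}^4\Big)^{1/4}.\qedhere
\]
\end{proof}

\subsection{Cuts and gates}

\begin{definition}\label{DEF:CUT}
A {\it cut} of a subcubic graph $F$ is a triple $(X,Y,M)$, where
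$M=\{u_1v_1,\dots,u_mv_m\}$ is a matching $(m\ge0)$, and $X$ and $Y$ are
(possibly empty) sets of nodes not covered by $M$, such that

\smallskip

(i) $\dist(X,Y)\ge3$;

(ii) the neighbors of $u_i$ other than $v_i$ lie in $X$, and the neighbors of
$v_i$ other than $u_i$ lie in $Y$.

\smallskip

The cut is {\it anchored} if every component of $F[X]$ and of $F[Y]$ contains a
light node of $F$. It is {\it linked} if $m\ge4$, the graphs $F[X]$ and $F[Y]$
are connected, and all $u_i$ and $v_i$ have degree $3$.
\end{definition}

For a cut, we write
\[
X^+=X\cup\{u_1,\dots,u_m\},\quad Y^+=Y\cup\{v_1,\dots,v_m\},\quad
S=V\setminus(X^+\cup Y^+).
\]
Let $F_X$ be the graph on $X^+\cup S$ formed by the edges meeting $X$, and
define $F_Y$ similarly. Every edge of $F$ belongs to exactly one of $F_X$,
$F_Y$, $F[S]$ and $M$.

\begin{lemma}\label{LEM:ACROSS}
Let $(W_e)$ be $C$-loose, let $L\ge C$, and let $(X,Y,M)$ be a cut. Let $\phi$
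be a function of $x_{X^+\cup S}$ with $|\phi|\le W_L^{F_X}$, and let $\psi$ be
a function of $x_{Y^+\cup S}$ with $|\psi|\le W_L^{F_Y}$. Then for every $x_S$
and all kernels $U_1,\dots,U_m$, the absolute value of
\[
\int\phi\,\psi\prod_{i=1}^mU_i(x_{u_i},x_{v_i})\,dx_{V\setminus S}
\]
is at most $L^{|V|}\prod_i\|U_i\|$ if the cut is anchored, and at most
\[
L^{|V|}\prod_{i\le4}\|U_i\|_4^\bullet\prod_{i>4}\|U_i\|
\]
if it is linked.
\end{lemma}

\begin{proof}
For fixed $x_S$, the integral $\Phi=\int\phi\,dx_X$ is a function of
$x_{u_1},\dots,x_{u_m}$, and $\Psi=\int\psi\,dx_Y$ is a function of
$x_{v_1},\dots,x_{v_m}$. We have to estimate
$\langle\Phi,(U_1\otimes\dots\otimes U_m)\Psi\rangle$.

If the cut is anchored, then Lemma \ref{LEM:DECR} gives $|\Phi|\le L^{|X|}$ and
$|\Psi|\le L^{|Y|}$, and the bound follows.

If it is linked, let $I$ be a nonempty subset of $\{u_1,\dots,u_m\}$. Then
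$F_X[X\cup I]$ is connected, and the nodes of $I$ are light in $F_X$. So Lemma
\ref{LEM:DECR} gives $\int|\Phi|\,dx_I\le L^{|X^+|}$. The same argument applies
to $\Psi$, and Lemma \ref{LEM:HOLDER} completes the proof.
\end{proof}

Because of the truncation, we will need cuts that remain usable when the image
of a cherry through an edge of $M$ is fixed.

\begin{definition}
A {\it gate} is an anchored cut with $m=1$, or a linked cut with $m=5$, with
the following property. If $u_iv_i\in M$, and $a\in X\cup Y$ is adjacent to
$u_i$ or $v_i$, then
\[
(X\setminus\{a\},\ Y\setminus\{a\},\ M\setminus\{u_iv_i\})
\]
is again an anchored cut, or a linked cut, respectively.
\end{definition}

\begin{example}
The hexagonal lattice gives a picture of a linked gate. Draw it with one class
of edges vertical, and take a horizontal line through the midpoints of a row of
vertical edges. Let $X$ and $Y$ consist of the nodes above and below the line,
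except for the endnodes of the edges that it crosses. Let $M$ consist of five
of these edges, no two of them consecutive.
\end{example}

\section{Finding gates}\label{SEC:GATES}

\subsection{Empty branches}

An {\it arc} is an ordered pair $(u,a)$ of adjacent nodes. Given a set $Z$ of
nodes and an integer $r\ge1$, call the arc $(u,a)$ {\it empty} if
$\dist(u,Z)\le4$, but no path of length at most $2r+5$ in $F-u$ leads from $a$
to $Z$.

\begin{lemma}\label{LEM:EMPTY}
Let $F$ be a subcubic graph with $n$ nodes and girth larger than $2r+2$, and
let $Z$ contain all light nodes. Then there are $O(2^{-r}n)$ empty arcs, where
the implied constant is absolute.
\end{lemma}

\begin{proof}
If $(u,a)$ is empty, then there are $2^r$ paths of length $r+1$ starting with
this arc. Their endnodes $z$ are distinct and satisfy $\dist(u,z)=r+1$. We
assign these nodes to the arc.

Suppose that $z$ is also assigned to an empty arc $(u',a')$, and choose
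$t\in Z$ with $\dist(u',t)\le4$. Then $\dist(z,t)\le r+5$. A shortest path from
$z$ to $t$ must pass through $u$, since otherwise $t$ could be reached from $a$
in $F-u$ in at most $2r+5$ steps. Hence $\dist(u,t)\le4$, and so
$\dist(u,u')\le8$. Thus every node is assigned to $O(1)$ arcs.
\end{proof}

\subsection{Graphs with few light nodes}

Contracting large subtrees of a cubic graph of large girth gives a minor of
large average degree, an idea due to Thomassen \cite{Tho}. We need a variant in
which the subtrees stay at a distance from each other.

\begin{lemma}\label{LEM:LINKED}
There are constants $\gamma>0$ and $g_1$ such that every subcubic graph $F$
with $n\ge1$ nodes, girth larger than $g_1$, and fewer than $\gamma n$ light
nodes has a linked gate.
\end{lemma}

\begin{proof}
We choose a large integer $r$, then a small $\gamma\le1/6$, then a large
integer $K$, and we set $g_1=K+4r+30$.

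\medskip

{\bf Seeds.} Take a maximal family of $K$-node subtrees at pairwise distance at
least $7$. Call them {\it seeds}, and let $T$ be the set of their nodes. At
most $190|T|$ nodes are within distance $6$ of $T$. By maximality, the other
nodes induce a graph whose components have fewer than $K$ nodes, and this is a
forest by the girth condition. Therefore
\[
\tfrac54n\le\tfrac32(1-\gamma)n\le|E(F)|\le n+570|T|,
\]
and so $|T|\ge\alpha n$, where $\alpha=1/2280$. Since $F[T]$ is a forest, at
least $3(|T|-\gamma n)-2|T|\ge(\alpha-3\gamma)n$ edges leave $T$.

\medskip

{\bf Connectors.} Of the edges $tw$ with $t\in T$ and $w\notin T$, discard
those for which $t$ is within distance $2r+10$ of a light node. There are
$O_r(\gamma n)$ of them. Extend each remaining edge to a path $tww'uv$. By the
girth condition and the separation of the seeds,
\begin{equation}\label{EQ:UV}
3\le\dist(u,T)\le4,\qquad 3\le\dist(v,T)\le4 .
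\end{equation}
Four arcs start at $u$ or $v$ and do not use the edge $uv$. Discard the path if
one of them is empty, where $Z$ consists of $T$ and the light nodes. By Lemma
\ref{LEM:EMPTY}, this affects $O(2^{-r}n)$ paths. We fix $r$ and $\gamma$,
independently of $K$, so that at least $\alpha n/2$ paths remain.

Consider a remaining path, and one of its four arcs, say $(u,a)$. Take a
shortest path from $a$ to $T$ in $F-u$. Its length is at most $2r+5$, since the
arc is not empty and there is no light node nearby. We call this path, without
its last node, a {\it leg}. The edge $uv$ together with its four legs is a {\it
connector}. By the girth condition, a connector is a tree, its legs lead to
four different seeds, and the legs at $u$ have distance at least $3$ from the
legs at $v$.

A leg has distance at least $3$ from every seed other than its own. Indeed,
suppose that a node $z$ of a leg at $u$ is joined to another seed by a path of
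length at most $2$. This path avoids $u$ by \eqref{EQ:UV}. As the leg was
chosen shortest, $z$ is also within distance $2$ of its own seed. This
contradicts the separation of the seeds. The same argument applies at $v$.

Each connector lies within distance $2r+10$ of the node $t$ it came from. So we
can greedily select at least $cn$ connectors at pairwise distance at least $3$,
where $c>0$ depends only on $r$. Color the seeds red and blue at random, and
keep a connector if its legs at $u$ lead to red seeds and its legs at $v$ lead
to blue seeds. For some coloring at least $cn/16$ connectors are kept. There
are at most $n/K$ seeds, so for $K\ge64/c$ we have at least four times as many
connectors as seeds.

\medskip

{\bf Merging.} We group the seeds into classes, starting with singletons.
Suppose that an unused connector has its two red seeds, or its two blue seeds,
in different classes. Then we merge these two classes, call the path in the
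connector between the two seeds a {\it link} of the new class, and declare the
connector used. The new class inherits the links of the old ones. Classes
remain monochromatic, and there remain at least four times as many unused
connectors as classes.

When the process stops, every unused connector joins one red class to one blue
class. This defines a loopless multigraph on the classes. Among its connected
nonempty subgraphs with at least four times as many edges as nodes, let
$\mathcal M$ have the fewest nodes. It has at least two nodes. Choose a node
$\kappa$ such that $\mathcal M-\kappa$ is connected. By minimality, $\kappa$
has degree at least $5$ in $\mathcal M$. We may assume that $\kappa$ is red.
Choose five connectors of $\mathcal M$ at $\kappa$, and let
$M=\{u_1v_1,\dots,u_5v_5\}$ consist of their central edges.

Let $X$ consist of the seeds and links of $\kappa$, and the legs at
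$u_1,\dots,u_5$. Let $Y$ consist of the seeds and links of the classes in
$\mathcal M-\kappa$, a path from a red seed to a blue seed in each connector of
$\mathcal M-\kappa$, and the legs at $v_1,\dots,v_5$. Both sets induce
connected graphs.

We have $\dist(X,Y)\ge3$. Indeed, distinct seeds are at least this far apart,
and so are distinct connectors. By \eqref{EQ:UV} and the remark on legs, each
piece of a connector that we used is at least this far from every seed to which
it does not lead. Only the five chosen connectors contribute to both $X$ and
$Y$, and they contribute legs at opposite ends of their central edges.

So $(X,Y,M)$ is a linked cut. A neighbor of $u_i$ or $v_i$ in $X\cup Y$ is the
first node of a leg. It is adjacent to no other endnode of $M$, and deleting it
does not disconnect its side. Hence the cut is a gate.
\end{proof}

\subsection{The general case}

The next proposition determines the constant $g$.

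\begin{prop}\label{PROP:GATE}
If $g$ is sufficiently large, then every connected $g$-sparse subcubic graph
$F$ with at least one edge, other than $C_5$, has a gate.
\end{prop}

\begin{proof}
Let $F$ have $n$ nodes. First suppose that $n\le g$, so that $F$ has at most
one cycle. If $F$ is a cycle of length at least $6$, take a path $auvb$ in it;
then $(\{a\},\{b\},\{uv\})$ is an anchored gate.

Otherwise $F$ has a leaf $u$, with neighbor $v$. We claim that
$(\emptyset,V\setminus\{u,v\},\{uv\})$ is an anchored gate. Let $P$ be the edge
$uv$ or a cherry $uvb$, and suppose that a component $R$ of $F-V(P)$ contains
no light node. If $R$ has $j$ nodes and $j'$ edges join it to $P$, then
$(3j+j')/2$ edges meet $R$. Together with $P$ they form a connected graph of
cycle rank $(j+j')/2$. A node of $R$ has three neighbors, so $j-1+j'\ge3$, and
the cycle rank is at least $2$. This contradiction proves the claim.

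\medskip

Now let $n>g$. Take $\gamma$ and $g_1$ from Lemma \ref{LEM:LINKED}. Choose $r$
so large that in Lemma \ref{LEM:EMPTY}, the starting nodes of empty arcs and
their neighbors make up at most a $\gamma/2$ fraction of the nodes. Increase
$g_1$ so that $g_1\ge4r+30$.

Let $\Gamma$ be the set of nodes on cycles of length at most $g_1$. Two such
cycles have distance larger than $g-2g_1$. So their neighborhoods of radius
$\ell=\lfloor g/2\rfloor-g_1$ are disjoint, and each has at least $\ell$ nodes.
Hence $|\Gamma|\le g_1n/\ell$. If $g$ is large enough, fewer than $\gamma n/4$
nodes are within distance $2r+10$ of $\Gamma$. In particular, the graph
$F'=F-\Gamma$ has $n'\ge n/2$ nodes. Its girth is larger than $g_1$.

If $F'$ has fewer than $\gamma n'$ light nodes, then it has a linked gate. This
is a gate of $F$ as well: the endnodes of $M$ have degree $3$ in $F'$, and no
node of $\Gamma$ has two neighbors in $F'$.

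Otherwise, apply Lemma \ref{LEM:EMPTY} to $F'$, with $Z$ the set of its light
nodes. There are at least $\gamma n/4$ nodes $u\in Z$ such that no empty arc
starts at $u$ or at a neighbor of $u$. Choose one with
$\dist(u,\Gamma)>2r+10$, and let $v$ be a neighbor of it. The ball of radius
$2r+10$ about $u$ in $F$ lies in $F'$ and induces a tree.

From each neighbor of $u$ other than $v$, take a path of length at most $2r+5$
in $F'-u$ to a node of $Z$, and let $X$ be the union of these paths. Define $Y$
in the same way at $v$. The last nodes of these paths are light in $F$, and
$\dist(X,Y)\ge3$. Deleting the first node of a path leaves either nothing or a
path ending at a light node. So $(X,Y,\{uv\})$ is an anchored gate.
\end{proof}

\section{The counting lemma}\label{SEC:COUNT}

\subsection{Counting with exceptional sets}

Each time we replace an edge, we truncate codegrees, and the truncation stays
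with us in the later steps. So we prove a stronger statement, in which a small
set of images is forbidden for every cherry. It is essential for the induction
that the bound $\beta$ on these sets does not depend on $N$.

\begin{theorem}\label{THM:ROBUST}
Let $F=(V,E)$ be a $g$-sparse subcubic graph, let $C\ge1$ and $\eps>0$. There
is a $\beta>0$ such that for every $N$ there is a $\delta>0$ with the following
property. Suppose that

\smallskip

{\rm(i)} $(W_e)$ is $C$-loose, $0\le H_e\le C$ and $\|W_e-H_e\|\le\delta$ for
all $e\in E$;

{\rm(ii)} for every cherry $Q$, we are given a set $B_Q\subseteq J^{V(Q)}$ with
$\eta^Q(B_Q)\le\beta$;

{\rm(iii)} $f:J^V\to[0,1]$ is an $N$-stepfunction.

\smallskip

\noindent Let $\Omega$ be the set of those $x\in J^V$ whose restriction $x_Q$
lies outside $B_Q$ for every cherry $Q$. Then
\[
\int_\Omega f\,W^F\ge\int f\,H^F-\eps.
\]
\end{theorem}

\begin{proof}
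We use induction on $|V|+|E|$; the hypothesis on $F$ passes to subgraphs. Put
$k=|V|$. It suffices to obtain an error of at most $\eps$ times a constant
depending on $F$ and $C$. If $E=\emptyset$, there is nothing to prove.

\medskip

{\bf Disconnected graphs.} Let $F$ be the disjoint union of nonempty graphs
$F_1$ and $F_2$. The function $h=\int fH^{F_1}\,dx_{V(F_1)}$ is an
$N$-stepfunction with values in $[0,C^{|E(F_1)|}]$. For fixed $x_{V(F_2)}$, the
induction hypothesis for $F_1$ bounds the integral in the other variables from
below by $\max(h-\eps,0)$. Now apply the induction hypothesis for $F_2$ to this
function, divided by $C^{|E(F_1)|}$. The total error is at most $2C^{|E|}\eps$.

\medskip

{\bf The pentagon.} Let $F=C_5$; this case is essentially the counting lemma of
\cite{CFSZ1}. The integral of $W^F$ over a product of five sets is the trace of
a product of five operators, with projections in between. Replacing the
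operators one at a time and using H\"older's inequality, we get
\[
\Big|\int f\,(W^F-H^F)\Big|\le5N^5C^4\delta.
\]
For a cherry $Q$, let $W_1,W_2,W_3$ be the operators along the complementary
path. The marginal of the measure with density $W^F$ on $Q$ has density
\[
W_1W_2W_3=W_1H_2W_3+W_1(W_2-H_2)W_3
\]
with respect to $\eta^Q$, where the products are operator products. The first
term is at most $C^3$ pointwise, and the second has $L^2$-norm at most
$C^2\delta$. So by \eqref{EQ:TAIL}, forbidding $B_Q$ costs at most
$C^3\beta+C^4\delta$. This proves the assertion for $C_5$.

\medskip

{\bf Graphs with a gate.} In the remaining case $F$ is connected, and it has a
gate $(X,Y,M)$ by Proposition \ref{PROP:GATE}. Let $e=u_mv_m$ be the last edge
of $M$. Let $\beta'$ be given by the induction hypothesis for $F-e$, $C$ and
$\eps/C$, and put
\[
L=\max\Big(C,\frac{2C^4}{\beta'}\Big),\qquad
L'=\frac{kC^{|E|}L^k}{\eps},\qquad
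\beta=\min\Big(\frac{\beta'}2,\frac{\eps}{3kC^4L^kL'}\Big).
\]
None of these depends on $N$.

Call a cherry {\it crossing} if it meets both $X^+$ and $Y^+$. By Definition
\ref{DEF:CUT}, the crossing cherries are exactly those that contain an edge of
$M$. Let $\Omega_1$ be the set of those $x\in J^V$ that satisfy $x_Q\notin B_Q$
and $s_Q\le L$ for every noncrossing cherry $Q$. For $a\in X\cup Y$, define
\[
\xi_a(x_a)=\int W_L^{F[S\cup\{a\}]}\,dx_S,\qquad\text{and let}\qquad
f_1=f\prod_{a\in X\cup Y}\one(\xi_a\le L').
\]
Then $f_1$ is an $N_1$-stepfunction, where $N_1=2^kN$. By \eqref{EQ:PROPER} we
have $\int\xi_a\le L^k$, and so by Markov's inequality,
\begin{equation}\label{EQ:S0}
\int f_1H^F\ge\int fH^F-\eps.
\end{equation}

\smallskip

{\it Step 1: crossing cherries.} Let $Q$ be crossing; by symmetry, say
$Q=au_iv_i$ with $a\in X$. Put $X'=X\setminus\{a\}$. The cherries of $F_{X'}$,
$F_Y$ and $F[S\cup\{a\}]$ are noncrossing, and so
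\[
\one_{\Omega_1}W^F\le W^Q\,W_L^{F[S\cup\{a\}]}\cdot
W_L^{F_{X'}}\,W_L^{F_Y}\prod_{j\ne i}W_{u_jv_j}.
\]
We apply Lemma \ref{LEM:ACROSS} to the cut $(X',Y,M\setminus\{u_iv_i\})$, which
is either anchored with no edges or linked with four edges. The variables kept
fixed are those in $S\cup V(Q)$. This gives
\[
\int\one_{\Omega_1}W^F\,dx_{V\setminus(S\cup V(Q))}
\le C^4L^k\,W^Q\,W_L^{F[S\cup\{a\}]}.
\]
Integrating over $x_S$ turns the last factor into $\xi_a$. Hence
\[
\int_{\Omega_1}\one(x_Q\in B_Q)\,f_1W^F\le C^4L^kL'\,\eta^Q(B_Q)\le\frac{\eps}{3k}.
\]
There are at most $3k$ cherries, so
\begin{equation}\label{EQ:S1}
\int_\Omega fW^F\ge\int_{\Omega_1}f_1W^F-\eps.
\end{equation}

\smallskip

{\it Step 2: replacing the edge $e$.} Choose $\tau>0$ so that
\[
2N_1^kC^{|E|+4}L^{2k}\tau\le\eps,
\]
and require $\delta\le\tau$. By Proposition \ref{PROP:FK}, there is an
$N_2$-stepfunction $0\le D\le C$ with $\|H_e-D\|\le\tau$, where $N_2$ depends
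only on $C$ and $\tau$. Then $\|W_e-D\|\le2\tau$.

Split $J^V$ into at most $N_1^k$ product sets on which $f_1$ is constant. Every
noncrossing cherry lies in $X^+\cup S$ or in $Y^+\cup S$. So the restriction of
$\one_{\Omega_1}f_1W^{F-e}$ to one of these sets can be written as
\[
W_L^{F[S]}\,\phi\,\psi\prod_{i<m}W_{u_iv_i},
\]
with $\phi$ and $\psi$ as in Lemma \ref{LEM:ACROSS}. Apply this lemma with
$U_m=W_e-D$, and then integrate over $x_S$ using \eqref{EQ:PROPER}. For both
kinds of gate, $U_m$ enters through its operator norm. We obtain
\begin{equation}\label{EQ:S2}
\Big|\int_{\Omega_1}f_1\,(W_e-D)\,W^{F-e}\Big|\le2N_1^kC^4L^{2k}\tau\le\eps.
\end{equation}

\smallskip

{\it Step 3: induction.} The noncrossing cherries are cherries of $F-e$. By
\eqref{EQ:TAIL}, the sets $B_Q\cup\{s_Q>L\}$ that define $\Omega_1$ have
$\eta^Q$-measure at most $\beta'$. For the other cherries of $F-e$ we forbid
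nothing. The function $f_1D/C$ is an $N_1N_2$-stepfunction with values in
$[0,1]$. So if $\delta$ is small enough, the induction hypothesis gives
\begin{equation}\label{EQ:S3}
\int_{\Omega_1}f_1D\,W^{F-e}\ge\int f_1D\,H^{F-e}-\eps.
\end{equation}

Finally, if all variables other than $x_{u_m}$ and $x_{v_m}$ are fixed, then
$H^{F-e}$ is the product of a function of $x_{u_m}$ and a function of
$x_{v_m}$. Splitting into product sets again, we get
\begin{equation}\label{EQ:S4}
\Big|\int f_1\,(D-H_e)\,H^{F-e}\Big|\le N_1^kC^{|E|}\tau\le\eps.
\end{equation}
Together, \eqref{EQ:S0}--\eqref{EQ:S4} prove the assertion with error $5\eps$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}]
Let $\tau>0$ be so small that $|V|C^{|E|}\tau\le\eps/2$, and that it can serve
as $\delta$ in Theorem \ref{THM:ROBUST} for $F$, $2C$, $\eps/2$ and
$N=2^{|V|}$. Take $\delta$ from Lemma \ref{LEM:CLEAN} in the Appendix, and let
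$W'$ and $H'$ be the kernels given by that lemma. The family that has $W'$ on
every edge is $2C$-loose. Apply Theorem \ref{THM:ROBUST} with all $B_Q$ empty,
and with $f$ the indicator function of $\prod_vA_v$. We get
\[
t_A(F,W)\ge t_A(F,W')\ge t_A(F,H')-\frac\eps2\ge t_A(F,H)-\eps.
\]

If $G$ is a $C_4$-free graph on $n$ nodes, then two distinct nodes have at most
one common neighbor. Hence $\sum_x\deg(x)^2\le2n^2$, and the number of closed
walks of length $4$ is at most $n^2+\sum_x\deg(x)^2\le3n^2$. So
$t(C_4,W_G)\le3$, and $F$ is countable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:REG}]
Theorem \ref{THM:NEC} excludes $d\ge4$ and triangles, and $4$-cycles were
excluded in Section \ref{SEC:OBSTR}. A graph of girth larger than $g$ is
$g$-sparse, so the first assertion follows from Theorem \ref{THM:MAIN}.

For the others we use two standard facts about random regular graphs
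\cite{Wor}. With probability tending to $1$, no subgraph with at most $g$ nodes
has more edges than nodes; in this case girth at least $5$ implies
$g$-sparseness. Furthermore, the numbers of $j$-cycles are asymptotically
independent Poisson variables with means $(d-1)^j/(2j)$. For $d=3$ and $j=3,4$,
these means add up to $10/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:APPL}]
(a) Let $W$ be the adjacency matrix divided by $p$. The squares of the
eigenvalues of the adjacency matrix add up to $pn^2$, and so
\[
t(C_4,W)\le1+\frac{\lambda^2pn^2}{(pn)^4}=O(1),\qquad
\|W-1\|_\square\le\frac{\lambda}{pn}\to0.
\]
Apply Theorem \ref{THM:MAIN} with $H=1$ and disjoint sets $A_v$ of size
$\lfloor n/|V|\rfloor$.

(b) The incidence graph of a plane of order $q$ has $n=2(q^2+q+1)$ nodes and
eigenvalues $\pm(q+1)$ and $\pm\sqrt q$. Let $W$ be its adjacency matrix
multiplied by $n/(q+1)$, and let $H$ be $2$ on point-line pairs and $0$
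elsewhere. Then $t(C_4,W)\le4$ and $\|W-H\|_\square\le q^{-1/2}$. We conclude
as before, using sets of points for one color class of $F$ and sets of lines
for the other.
\end{proof}

\section{Open problems}

\begin{prob}[The dodecahedron]
Is the dodecahedron countable? This part of question (iii) is not settled by
our results.
\end{prob}

\begin{prob}[Girth]
What is the least $g_0$ such that every subcubic graph of girth at least $g_0$
is countable? The Heawood graph shows that $g_0\ge7$. Our proof gives a very
large upper bound.
\end{prob}

\begin{prob}[Irregular graphs]
For which $c<4$ is every graph with maximum average degree at most $c$ and
sufficiently large girth countable? Is every $2$-degenerate graph of large
girth countable?
\end{prob}

\begin{prob}[Few $4$-cycles or none]
Does every countable graph satisfy the conclusion of Theorem \ref{THM:MAIN},
where only a bound on $t(C_4,W)$ is assumed?
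\end{prob}

\section{Appendix: cut norm and operator norm}

For unbounded kernels, a small cut norm does not imply a small operator norm,
because there may be small dense spots. If the density of $4$-cycles is
bounded, these can be removed.

\begin{lemma}\label{LEM:CLEAN}
For all $C\ge1$ and $\tau>0$ there is a $\delta>0$ with the following property.
Let $W$ and $H$ be symmetric kernels with $W\ge0$, $t(C_4,W)\le C$,
$0\le H\le C$ and $\|W-H\|_\square\le\delta$. Then there is a set
$B\subseteq J$ with $\pi(B)\le\tau$ such that the kernels $W'$ and $H'$,
obtained by setting $W$ and $H$ to zero outside $(J\setminus B)^2$, satisfy
\[
\|W'-H'\|\le\tau,\qquad\|W'\|_4^\bullet\le C,\qquad
\int W'(x,y)\,d\pi(y)\le2C\quad(x\in J).
\]
\end{lemma}

\begin{proof}
Put $k=(8C/\tau)^4$, choose $R$ with $k/R^2\le\tau/2$, and let
$\delta=\min(\tau/2,\tau/(8R^2))$. We start with the set $B$ of those points
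where the row integral of $W$ exceeds $2C$. Since
\[
2C\pi(B)\le\int_{B\times J}W\le C\pi(B)+\delta,
\]
we have $\pi(B)\le\tau/2$. The second and third assertions hold for this set
and for every larger one.

Let $U=W-H$, so that $\|U\|_4^\bullet\le2C$. If the first assertion fails, then
there is a unit vector $h\in L^2(\pi)$ that vanishes on $B$ and satisfies
$|\langle h,Uh\rangle|>\tau$. Write $h=h'+h''$, where $h''=h\cdot\one(|h|>R)$.
By \eqref{EQ:CUT} we have $|\langle h',Uh'\rangle|\le4R^2\delta\le\tau/2$, and
so
\[
\frac\tau2\le|\langle h,Uh\rangle-\langle h',Uh'\rangle|
=|\langle h+h',Uh''\rangle|\le2\|Uh''\|_{L^2}.
\]
Add the support of $h''$ to $B$, which increases $\pi(B)$ by at most $R^{-2}$,
and repeat.

The functions $h''$ obtained in different rounds have disjoint supports.
Normalizing them, we get orthonormal vectors $h_1,h_2,\dots$ with
$\|Uh_i\|_{L^2}\ge\tau/4$. On the other hand,
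\[
\sum_i\|Uh_i\|_{L^2}^4=\sum_i\langle h_i,U^2h_i\rangle^2
\le(\|U^2\|_2^\bullet)^2=(\|U\|_4^\bullet)^4\le(2C)^4.
\]
So the process stops after at most $k$ rounds, and then $\pi(B)\le\tau$.
\end{proof}

\end{document}
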